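# A short proof of the description of the Martin boundary of the directed landscape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rassoul-Agha and Sweeney showed that every eternal solution of the KPZ fixed point is a countable max-plus combination of Busemann functions, that Busemann functions are extremal, and that the horofunctions are exactly the eternal solutions with a slope. We give a short proof of these statements. The known proofs rest on Busani's theorem that every semi-infinite geodesic is a Busemann geodesic. We do not assume that theorem. We prove it by packing points in a bounded subset of $\mathbb R^3$.

## 1. The result

Let $\mathcal L(p;q)$ be the directed landscape, defined for $p=(x,s)$ and $q=(y,t)$ with $s<t$. A *solution up to time* $r\le\infty$ is a function $h:\mathbb R\times(-\infty,r)\to\mathbb R$ such that

$$h(x,s)=\sup_{y\in\mathbb R}\{\mathcal L(x,s;y,t)+h(y,t)\}\qquad(x\in\mathbb R,\ s<t<r).\tag{1}$$

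No regularity is assumed. The solution is *eternal* if $r=\infty$. It has *slope* $2\theta$ if $h(x,t)/x\to2\theta$ as $|x|\to\infty$, for every $t$.

Fix a base point $o\in\mathbb R^2$, and call $h$ *normalized* if $h(o)=0$. A normalized eternal solution $h$ is *extremal* if $h=(f+a)\vee(g+b)$, with $f,g$ normalized eternal solutions and $a\vee b=0$, forces $f=h$ or $g=h$.

For $v\in\mathbb R^2$ later than $o$, put
$$H_v=\mathcal L(\,\cdot\,;v)-\mathcal L(o;v).$$
A *horofunction* is a locally uniform limit of $H_{v_n}$, where $v_n=(z_n,r_n)$ and $r_n\to\infty$. Such a sequence has *direction* $\theta$ if $z_n/r_n\to\theta$. The *Busemann functions* $W^{\theta-},W^{\theta+}$, $\theta\in\mathbb R$, are those of [BSS], normalized at $o$. Their properties are recalled in §2.

**Theorem** ([RS, Theorems 2.2 and 2.3]). *Almost surely, the following hold for every base point.*

**(a)** *Every normalized eternal solution has the form $h=\max_k(W_k+a_k)$, for countably many Busemann functions $W_k$ and real numbers $a_k$ with $\max_k a_k=0$.*

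**(b)** *Every Busemann function is extremal.*

**(c)** *For $h:\mathbb R^2\to\mathbb R$ and $\theta\in\mathbb R$, the following are equivalent:*

- *(i) $h$ is a horofunction along a sequence of direction $\theta$;*
- *(ii) $h$ is a normalized eternal solution with slope $2\theta$;*
- *(iii) $h=(W^{\theta-}+a_-)\vee(W^{\theta+}+a_+)$ for some $a_\pm\in[-\infty,0]$ with $a_-\vee a_+=0$.*

*Every horofunction satisfies these conditions for some $\theta$.*

### Previous work

Busemann functions were constructed in a fixed direction by Rahman and Virág [RV], and in all directions by Busani, Seppäläinen and Sorensen [BSS]. Bhattacharjee, Busani and Sorensen [BBS1] used bi-infinite competition interfaces to classify the eternal solutions with a given slope and to relate them to limits of $H_v$. The theorem above is due to Rassoul-Agha and Sweeney [RS]. Part (a) was obtained concurrently in [BBS2].

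All three classifications use Busani's theorem [Bu] that every semi-infinite geodesic is a Busemann geodesic. Its proof goes through disjoint geodesics, the extended landscape and estimates for the Airy line ensemble. For the analogous question on the lattice, see Coupier [Co] and the recent preprint [CGM]. We use nothing from the latter and claim no priority over its methods.

### What is new

The new contribution is the proof, which simplifies the known ones in three places.

1. **Busani's theorem gets an elementary proof** (§5). As in [Bu], we rescale and take a union bound over directions. A pathwise packing bound replaces the line-ensemble analysis.
2. **The implication (iii)⇒(i) follows from the intermediate value theorem**, applied to one increment of $H_v$. In [RS, Theorem 3.20] this step tracks leftmost and rightmost geodesics on both sides of an interface. It also uses overlap convergence of geodesics [BGH] and [BBS1, Lemma 9.1].
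3. **One localization lemma gives all the regularity and compactness needed**, and countability comes directly from the rational directions. This removes the theory of leftmost and rightmost $h$-geodesics and their interfaces [RS, Theorem 3.9, Proposition 3.22, Theorem 3.23].

The only external inputs are the standard facts from [DOV] and [BSS] listed in §2. A reader who grants Busani's theorem, as the earlier proofs do, can stop after §4. We do not reprove the further results of [RS, BBS1, BBS2] on the geometry of interfaces or on uniqueness of the coefficients.

## 2. Notation and inputs

Write $h(p;q)=h(p)-h(q)$. Write $f\preceq g$ if $g-f$ is nondecreasing on every horizontal line on which it is defined.

A *geodesic* is a continuous space-time path, parametrized by time, along which $\mathcal L$ is additive. A *ray* is a geodesic $\gamma$ defined on some $[s,\infty)$. It has direction $\theta$ if $\gamma(r)/r\to(\theta,1)$.

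For an eternal solution $h$ and $p$ earlier than $q$, define the *defect*
$$\delta_h(p,q)=h(p;q)-\mathcal L(p;q).$$
It is nonnegative by (1). It is subadditive because $\mathcal L$ is superadditive, and it is additive along geodesics. As in weak KAM theory, we say that $h$ *calibrates* a ray if $\delta_h$ vanishes between any two points of the ray.

The pathwise statements below hold on one event of probability one.

**(L1)** $\mathcal L$ is continuous, and $\mathcal L(\,\cdot\,;z,r)$ is a solution up to time $r$ (the composition law). Any two points at different times are joined by a geodesic. If $z\le z'$, then $H_{(z,r)}\preceq H_{(z',r)}$ (the crossing inequality). [DOV, §10, Lemma 13.2; BSS, Lemma B.4(i)]

**(L2)** For each $t$, we have $\mathcal L(x,s;y,t)=-y^2/(t-s)+O(|y|)$ as $|y|\to\infty$, uniformly for $(x,s)$ in compact subsets of $\{s<t\}$. [DOV, Corollary 10.7]

**(L3)** The law of $\mathcal L$ is invariant under translations. It is also invariant under the scalings and shears that replace $\mathcal L(x,s;y,t)$ by
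$$m^{-1}\mathcal L(m^2x,m^3s;m^2y,m^3t)\quad\text{and}\quad\mathcal L(x+cs,s;y+ct,t)+2c(y-x)+c^2(t-s),$$
for $m>0$ and $c\in\mathbb R$. [DOV, Lemma 10.2]

**(B1)** Each $W^{\theta\pm}$ is an eternal solution with slope $2\theta$. [BSS, Theorem 5.1(ii),(iv), Lemma 5.12(iv)]

**(B2)** For rational $\alpha$ we have $W^{\alpha-}=W^{\alpha+}=:W^\alpha$, and $H_{v_n}\to W^\alpha$ along every sequence of direction $\alpha$. For fixed $x<y$ and $t$, the increment $W^\alpha(y,t;x,t)$ is Gaussian with mean $2\alpha(y-x)$ and variance $2(y-x)$. In particular, $W^\alpha(1,0;0,0)$ is almost surely unbounded above and below as $\alpha$ ranges over $\mathbb Q$. [RV; BSS, Theorems 5.1(vi), 5.3(iii), 5.5(iii)]

**(B3)** Given $\theta\in\mathbb R$ and a compact $K\subset\mathbb R^2$, we have $W^\alpha=W^{\theta-}$ and $W^\beta=W^{\theta+}$ on $K$ for all rationals $\alpha<\theta<\beta$ close enough to $\theta$. [BSS, Theorem 5.1(v)]

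**(B4)** Every ray has a direction in $\mathbb R$. The rays calibrated by $W^{\theta-}$ have direction $\theta$, and any two of them eventually coincide. The same holds for $W^{\theta+}$. [BSS, Theorems 2.5(i), 5.9(ii), 7.1(i)]

Changing $o$ only adds a constant to each $H_v$ and each $W^{\theta\pm}$. So none of our null sets depends on $o$.

## 3. Four lemmas

**Lemma 1 (comparison).** *Let $f\preceq h\preceq g$ be solutions up to time $r$. If $p,q$ lie before time $r$ and $q$ is not later than $p$, then*
$$h(q;p)\le f(q;p)\vee g(q;p).$$

*Proof.* On the horizontal line through $p$, we have $h(\cdot;p)\le f(\cdot;p)$ to the left of $p$, and $h(\cdot;p)\le g(\cdot;p)$ to the right. So the inequality holds on that line. As functions of $q$, both sides satisfy (1), so it holds at all earlier times. ∎

**Lemma 2 (localization).** *Let $K\subset\mathbb R\times(S,T)$ be compact and let $C\in\mathbb R$. There is $M<\infty$ such that every solution $h$ up to a time $r>T$ with $h(0,S;0,T)\le C$ satisfies*
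$$h(p)=\sup_{|y|\le M}\{\mathcal L(p;y,T)+h(y,T)\}\qquad(p\in K).\tag{2}$$
*These solutions are equicontinuous on $K$. In particular, every eternal solution is continuous, and its suprema in (1) are attained.*

*Proof.* By (1),
$$h(y,T)\le h(0,S)-\mathcal L(0,S;y,T)\le h(0,T)+C-\mathcal L(0,S;y,T).$$
So the term at $y$ in the supremum exceeds the term at $0$ by at most
$$C+\mathcal L(p;y,T)-\mathcal L(0,S;y,T)-\mathcal L(p;0,T).$$
Since $K$ lies strictly after time $S$, (L2) shows that this tends to $-\infty$ as $|y|\to\infty$, uniformly in $p\in K$. This proves (2). Equicontinuity follows from (2) and the uniform continuity of $\mathcal L$ on compact sets. ∎

**Lemma 3 (limits).** *If $v_n=(z_n,r_n)$ has direction $\theta\in\mathbb R$, then a subsequence of $H_{v_n}$ converges locally uniformly. Every such limit $h$ is a normalized eternal solution, and*
$$W^\alpha\preceq W^{\theta-}\preceq h\preceq W^{\theta+}\preceq W^\beta\qquad\text{for all rationals }\alpha<\theta<\beta.\tag{3}$$
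*Every horofunction arises in this way for some $\theta\in\mathbb R$.*

*Proof.* Take rationals $\alpha<\theta<\beta$. For large $n$, (L1) gives
$$H_{(\alpha r_n,r_n)}\preceq H_{v_n}\preceq H_{(\beta r_n,r_n)}.$$
By Lemma 1 and (B2), $H_{v_n}(0,S;0,T)$ is bounded above for each $S<T$. Since $H_{v_n}(o)=0$, Lemma 2 and the Arzelà–Ascoli theorem give a convergent subsequence. Formula (2) passes to the limit for every large $M$, so the limit $h$ is eternal. The display gives $W^\alpha\preceq h\preceq W^\beta$. Since $W^\alpha$ is $\preceq$-nondecreasing in $\alpha\in\mathbb Q$ by (L1) and (B2), property (B3) now gives (3).

Finally, suppose $H_{v_n}\to h$ with $r_n\to\infty$. If $z_n/r_n$ were unbounded above, (L1) and (B2) would give $h(1,0;0,0)\ge W^\alpha(1,0;0,0)$ for every rational $\alpha$. This contradicts (B2). Likewise $z_n/r_n$ is bounded below. So a subsequence has a direction in $\mathbb R$. ∎

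**Lemma 4 (rays).** *An eternal solution $h$ calibrates some ray from every point $p$.*

*Proof.* Let $p_0=p$. By Lemma 2, choose $p_{k+1}$ one time unit after $p_k$ with $\delta_h(p_k,p_{k+1})=0$. Join consecutive points by geodesics. The defect vanishes within each piece, because it is nonnegative and additive there. By subadditivity it vanishes between any two points of the path. Thus $\mathcal L=h(\cdot;\cdot)$ along the path, so $\mathcal L$ is additive along it. ∎

## 4. Proof of the theorem

The following is Busani's theorem. We prove it in §5, using only §§2–3.

**Proposition 5.** *Almost surely, for every $\theta$, each ray of direction $\theta$ is calibrated by $W^{\theta-}$ or by $W^{\theta+}$.*

Parts (a) and (b) use a standard argument of max-plus potential theory; compare [AGW] and [RS, Theorem 3.11]. Suppose a Busemann function $W$ calibrates a ray $\gamma$, and let $q$ be any point. By Lemma 4 and (B4), a $W$-calibrated ray from $q$ merges with $\gamma$. Hence
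$$\mathcal L(q;\gamma(r))=W(q;\gamma(r))\qquad\text{for all large }r.\tag{4}$$
For any eternal solution $f$, the inequality $\delta_f(q,\gamma(r))\ge0$ therefore reads
$$(f-W)(q)\ge(f-W)(\gamma(r))\qquad\text{for all large }r.\tag{5}$$

**Proof of (a).** Given $p$, take an $h$-calibrated ray $\gamma$ from $p$. By (B4) and Proposition 5, some Busemann function $W_p$ also calibrates $\gamma$. So $h-W_p$ equals a constant $a_p$ on $\gamma$. By (5),
$$W_p+a_p\le h\quad\text{everywhere, with equality at }p.$$

It remains to select countably many of these functions. Let $K=[-n,n]^2$. For $p\in K$ we have $a_p=\min_K(h-W_p)$, and by (B3), $W_p$ agrees on $K$ with some $W^\alpha$, $\alpha\in\mathbb Q$. So the functions $W_p+a_p$, $p\in K$, have only countably many distinct restrictions to $K$. Keep one function for each restriction, and do this for each $n\in\mathbb N$. The maximum of the resulting countable family is $h$. Evaluating at $o$ gives $\max_k a_k=0$.

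**Proof of (b).** Suppose $W=(f+a)\vee(g+b)$, and take a $W$-calibrated ray. One of the two terms, say $f+a$, equals $W$ at arbitrarily late points of the ray. Then (5) gives $f+a\ge W$ everywhere, so $f+a=W$. Evaluating at $o$ gives $a=0$.

**Proof of (c).** Lemma 3 and (B1) give (i)⇒(ii) and the last sentence of (c).

(ii)⇒(iii). Each term in (a) satisfies $W_k+a_k\le h$. If $W_k$ has slope $2\theta'$, then $x\to+\infty$ gives $\theta'\le\theta$, and $x\to-\infty$ gives $\theta'\ge\theta$. So only $W^{\theta-}$ and $W^{\theta+}$ occur.

(iii)⇒(i). Write $W^\pm=W^{\theta\pm}$, and let $\gamma^\pm$ be a $W^\pm$-calibrated ray. Both rays have direction $\theta$. By (4), $H_{\gamma^\pm(n)}\to W^\pm$ pointwise. Together with Lemma 3, this settles the cases $h=W^-$ and $h=W^+$.

In any other case, each of the two terms in (iii) is strictly larger than the other somewhere. Put $D=W^+-W^-$ and $c=a_--a_+$. Then there are points $p,q$ with
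$$D(p)<c<D(q).$$
The functions of the form (iii) are parametrized by the difference $b\in[-\infty,\infty]$ of their coefficients. Call them $h_b$, so that $h=h_c$. We have $h_{-\infty}=W^+$ and $h_\infty=W^-$. For finite $b$, the function $h_b$ equals $W^-+(b\vee D)$ plus a constant. Therefore
$$h_b(q;p)=\begin{cases}W^+(q;p),&b\le D(p),\\ W^-(q;p)+D(q)-b,&D(p)\le b\le D(q),\\ W^-(q;p),&b\ge D(q).\end{cases}\tag{6}$$
It follows that $W^-(q;p)<h(q;p)<W^+(q;p)$, and that $h_b(q;p)=h(q;p)$ only for $b=c$.

For large $n$ we thus have $H_{\gamma^-(n)}(q;p)<h(q;p)<H_{\gamma^+(n)}(q;p)$. By the intermediate value theorem, some $v_n$ on the horizontal segment between $\gamma^-(n)$ and $\gamma^+(n)$ satisfies
$$H_{v_n}(q;p)=h(q;p).$$
The sequence $v_n$ has direction $\theta$. By Lemma 3, a subsequence of $H_{v_n}$ converges locally uniformly. By (i)⇒(iii), already proved, the limit is some $h_b$. It satisfies $h_b(q;p)=h(q;p)$, so it is $h$. ∎

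**The minimal Martin boundary.** By (b) and (c), the extremal horofunctions are exactly the Busemann functions. Almost surely $W^{\theta-}\ne W^{\theta+}$ for a countable dense set of $\theta$ [BSS, Theorem 5.5]. For such a $\theta$, take $c$ strictly between two values of $D$. By (6), the horofunction $h_c$ equals neither $W^{\theta-}$ nor $W^{\theta+}$, so it is not extremal. The Martin boundary is therefore strictly larger than its minimal part.

## 5. Proof of Proposition 5

Let $\alpha<\beta$ be rational, let $\varepsilon>0$, and let $R=[x_1,x_2]\times[s,t]$. Call $R$ *$(\alpha,\beta,\varepsilon)$-bad* if some ray with direction in $(\alpha,\beta)$ passes through a point $p$ at time $s$ and a point $q$ on the top side of $R$ such that

$$\delta_{W^\alpha}(p,q)\ge\varepsilon,\qquad\delta_{W^\beta}(p,q)\ge\varepsilon,\tag{7}$$

$$(W^\beta-W^\alpha)(x_2,t)\ge(W^\beta-W^\alpha)(q)+\varepsilon.\tag{8}$$

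The point $p$ need not lie in $R$. This event is the projection of a Borel set of pairs (landscape, continuous path), so it is measurable on the completed probability space.

### Step 1: reduction to a probability estimate

Suppose a ray $\gamma$ of direction $\theta$ is calibrated by neither $W^{\theta-}$ nor $W^{\theta+}$. The defect of a segment of $\gamma$ is continuous in its endpoints and does not decrease when the segment is enlarged. So there are points $p,q$ on $\gamma$, at rational times $s<t$, and a rational $\varepsilon>0$ such that $\delta_{W^{\theta\pm}}(p,q)\ge\varepsilon$ for both signs.

Let $h$ be a subsequential limit of $H_{\gamma(n)}$. It satisfies (3), and it calibrates $\gamma$ because $\mathcal L$ is additive along $\gamma$. Choose $q^+$ at time $t$ with $\delta_{W^{\theta+}}(p,q^+)=0$. The function $u=W^{\theta+}-h$ satisfies
$$u(p;q)=\delta_{W^{\theta+}}(p,q)\ge\varepsilon,\qquad u(p;q^+)=-\delta_h(p,q^+)\le0.$$
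Thus $u(q^+)\ge u(q)+\varepsilon$. By (3), both $u$ and $h-W^{\theta-}$ are nondecreasing in space. So $q^+$ lies to the right of $q$, and $W^{\theta+}-W^{\theta-}$ increases by at least $\varepsilon$ from $q$ to $q^+$. In particular, $\theta$ is irrational.

Choose integers $x_1,x_2$ so that the top side of $R=[x_1,x_2]\times[s,t]$ contains $q$ and $q^+$. By (B3), for all large integers $m$,
$$R\text{ is }\Bigl(\tfrac jm,\tfrac{j+1}m,\varepsilon\Bigr)\text{-bad}\tag{9}$$
with $j=\lfloor m\theta\rfloor$.

Now fix deterministic $R$ and $\varepsilon$. The probability of (9) is the same for all $j\in\mathbb Z$; call it $\pi_m$. Indeed, apply (L3) with the shear $(x,r)\mapsto(x+(r-t)j/m,\,r)$. This shear fixes the top side of $R$, preserves times, and shifts directions by $j/m$. The term that (L3) adds to $\mathcal L(p;q)$ has the form $\psi(q)-\psi(p)$. It does not affect rays, and by (B2) it cancels in (7) and (8).

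For $k\in\mathbb N$, consider the event that for all large $m$, (9) holds for some $|j|\le km$. By Fatou's lemma, its probability is at most $\liminf_m(2km+1)\pi_m$. Only countably many triples $(R,\varepsilon,k)$ arise above. It is therefore enough to prove, for fixed $R$ and $\varepsilon$, that
$$m\pi_m\to0.\tag{10}$$

### Step 2: reduction to a count

Cut $R$ into $m^2$ equal columns and $m^3$ equal rows. Put $\eta=\varepsilon/m$, and let $N_m$ be the number of cells that are $(0,1,\eta)$-bad. Dividing space by $m^2$, time by $m^3$ and $\mathcal L$ by $m$ multiplies directions by $m$. So by (L3), each of the $m^5$ cells is bad with probability $\pi_m$. Hence
$$m\pi_m=\mathbb E[N_m/m^4].$$

Let $D=W^1-W^0$, which is nondecreasing in space. By (8), it increases by at least $\eta$ along the top side of each bad cell. If $t_i$ is the top time of row $i$, then
$$\frac{N_m}{m^4}\le\frac1{\varepsilon m^3}\sum_{i=1}^{m^3}D(x_2,t_i;x_1,t_i).$$
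By (B2), each summand is a difference of two Gaussian variables with fixed laws. So $N_m/m^4$ is bounded in $L^2$, and hence uniformly integrable. To prove (10), it now suffices to show that almost surely
$$N_m=O(m^3),\tag{11}$$
where the implied constant may be random.

### Step 3: packing

Fix a realization of $\mathcal L$. For each bad cell, choose a ray $\gamma$ and points $p,q$ as in the definition. By Lemma 3, there is a single sequence $r_n\to\infty$ along which $H_{\gamma(r_n)}$ converges for each of these finitely many rays.

Each bad cell thus receives an eternal solution $h$ that calibrates its ray and satisfies $W^0\preceq h\preceq W^1$. Any two of these solutions are comparable under $\preceq$. This follows from (L1), because any two rays lie in the same order at infinitely many of the times $r_n$.

Apply Lemma 2 with $K=R$, $S=s-1$, $T=t+1$ and $C=\max_{i=0,1}W^i(0,S;0,T)$. Its hypothesis holds by Lemma 1. So all our solutions satisfy (2) on $R$, with one $M$ that does not depend on $m$. Add a constant to each solution so that $h(-M,T)=0$. Then the solutions are bounded uniformly in $m$, and any two of them satisfy
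$$|h-h'|\le|h(M,T)-h'(M,T)|.\tag{12}$$
Both statements hold on $[-M,M]\times\{T\}$ by the orderings above, and hence on $R$ by (2).

Give each bad cell the label
$$\bigl(h(M,T),\ (h-W^0)(q),\ (h-W^1)(q)\bigr).$$
The labels lie in a bounded subset of $\mathbb R^3$ that does not depend on $m$.

**Claim.** *The labels of two distinct bad cells differ by at least $\eta/2$ in some coordinate.*

Let the cells have data $(h,p,q)$ and $(h',p',q')$. Suppose that all three coordinates differ by less than $\eta/2$.

*Same row.* Say the primed cell is further right. Then (8) gives $D(q')\ge D(q)+\eta$. But $D(q)$ is the second coordinate of the label minus the third, so $|D(q')-D(q)|<\eta$. This is a contradiction.

*Different rows.* Say the primed cell is later. Then $q$ is not later than $p'$. By Lemma 1, there is $i\in\{0,1\}$ with
$$h'(q;p')\le W^i(q;p').$$
Since $h'$ calibrates its ray, (7) gives
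$$h'(p';q')=\mathcal L(p';q')\le W^i(p';q')-\eta.$$
Add these two inequalities and then use (12):
$$(h'-W^i)(q')\ \ge\ (h'-W^i)(q)+\eta\ >\ (h-W^i)(q)+\eta/2.$$
This is again a contradiction, and the claim is proved.

A bounded subset of $\mathbb R^3$ contains only $O(\eta^{-3})=O(m^3)$ points at mutual distance at least $\eta/2$. This proves (11), and with it Proposition 5 and the theorem. ∎
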